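\documentclass[12pt,oneside,a4paper,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoAA}{Theorem}
\renewcommand{\thetheoAA}{\Alph{theoAA}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{propo}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\action}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mean}[1]{\bigl\langle #1\bigr\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Symmetry groups of the planar $n$-body problem\\
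and collisionless action minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study equivariant minimizers of the Lagrangian action for the $n$-body
problem with a potential of degree $-\alpha<0$. In the plane we prove, for
every $n$ and every finite symmetry group that does not force collisions,
that global minimizers are collisionless. So are all local minimizers, unless
the group imposes a mirror symmetry at every instant. In that case the action
is never coercive, and we show by an example that a local minimizer can
collide. This extends the theorem of Barutello, Ferrario and Terracini from
three bodies to any number of bodies. In higher dimension we obtain the same
conclusion for a class of groups containing all coercive groups with cyclic
core. The main tool is a new time-dependent averaged variation, compatible
with reflections.

\vspace{12pt}
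\noindent\emph{MSC Subj. Class}: Primary 70F10; Secondary 70F16, 70G75, 37C80.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The figure-eight orbit of Chenciner and Montgomery \cite{CM} was obtained by
minimizing the Lagrangian action among the loops having a prescribed finite
symmetry group. The same can be tried for any number $n$ of bodies and any
finite group $G$ acting on the time circle, on the space and on the labels of
the bodies. A minimizer is a classical periodic solution as soon as it has no
collisions. An obvious necessary condition is that some equivariant loop has
none, that is, that $G$ is not \emph{bound to collisions}. The purpose of this
paper is to show that in the plane this condition is also sufficient.

Marchal \cite{marchal,chenciner} excluded collisions by averaging the action
over a family of displacements of a colliding body. Ferrario and Terracini
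\cite{FT} developed this idea into a theorem for all $n$, valid for groups
with the \emph{rotating circle property}, and Ferrario \cite{F07} added further
groups in $\R^3$ by averaging over spheres. Versions for free boundary
conditions, under assumptions on the boundary subspaces, are given in
\cite{chen} and \cite[\S5.3]{BFT2}. In the plane the rotating circle property
fails whenever $G$ contains a symmetry
\begin{equation}\label{eq:refl}
x_{\sigma(i)}(-t)=\overline{x_i(t)},\qquad i=1,\dots,n,
\end{equation}
and \cite{FT} covers such a symmetry only if the permutation $\sigma$ is
trivial. The group of the figure-eight is thus left out. For $n=3$, Barutello,
Ferrario and Terracini \cite{BFT} dealt with \eqref{eq:refl}, and hence with
all planar groups, by choosing a suitable displacement for each of the Euler
and Lagrange central configurations. Ferrario \cite{F06} extended their theorem
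to three bodies in space. This approach depends on the list of central
configurations, which is not available for general $n$. Particular symmetries
of the form \eqref{eq:refl} have been treated for all $n$ with the help of
additional monotonicity constraints, notably by Yu \cite{yu}. More recent work
concerns free boundaries in the restricted problem \cite{CY} and Morse index
obstructions to equivariant collisions \cite{HPW}.

To state our results, recall that the \emph{core} of $G$ is the subgroup
acting trivially on time, and that $G$ is \emph{fully uncoercive} if the
restricted action is not coercive in any frame, inertial or rotating,
compatible with $G$. The potential is homogeneous of degree $-\alpha$, and the
masses are arbitrary, subject to the symmetry.

\begin{theoAA}\label{MT1}
Let $n\geq2$ and $\alpha>0$. Let $G$ be a finite symmetry group of the planar
$n$-body problem, in an inertial or uniformly rotating frame, which is not
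bound to collisions.
\begin{enumerate}
\item[(i)] Every global minimizer is collisionless.
\item[(ii)] If $G$ is not fully uncoercive, or more generally if no element of
its core acts on the plane as a reflection, then every local minimizer is
collisionless.
\end{enumerate}
\end{theoAA}

By the direct method and the principle of symmetric criticality, every
coercive planar group that admits one collisionless equivariant loop therefore
admits an equivariant classical periodic solution.

The hypothesis in (ii) cannot be removed. For $n=3$ and $1<\alpha<2$ we
exhibit a group, not bound to collisions, with a colliding local minimizer
(Proposition~\ref{prop:example}). The statement in \cite{BFT} does not mention
such a hypothesis, but for a non-trivial core its proof assumes that $G$ is not
fully uncoercive, as does the statement in \cite{F06}.

Theorem~\ref{MT1} follows from a result in any dimension. We call the core
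\emph{flexible} if enough infinitesimal rotations commute with it
(Definition~\ref{def:flex}). This holds if it acts on $\R^d$ as a cyclic
group, as a group of odd order or as a unitary group. It also holds for every
symmetry group in a frame of $\R^3$ with non-zero angular velocity.

\begin{theoAA}\label{MT2}
Let $n\geq2$, $d\geq2$ and $\alpha>0$. Let $G$ be a finite symmetry group of
the $n$-body problem in $\R^d$, not bound to collisions and with flexible
core. Then every global minimizer is collisionless. If $G$ is not fully
uncoercive, or more generally if it has no walls
(Definition~\ref{def:wall}), then every local minimizer is collisionless.
\end{theoAA}

We do not know whether flexibility is needed. In $\R^3$ the only cases it
leaves out are those of an inertial frame and a core acting as a dihedral or
polyhedral rotation group (Remark~\ref{rem:R3}).

Let us describe the new step. A blow-up reduces the problem to a path
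$q=s\xi$, where $\xi$ is a configuration and $s=t^{2/(2+\alpha)}$. Its
competitors must start in the fixed space of the antilinear involution $h$
defined by \eqref{eq:refl}. In this space some relative positions are confined
to a line, so that no circle of constant displacements is available for them.
We use instead the paths
\[
y_\theta=A_\theta(s)\,\xi+B_\theta(s)\,h\xi,\qquad |\theta|\leq\pi/2,
\]
with explicit complex coefficients satisfying
$A_\theta(0)=\overline{B_\theta(0)}$. Their moduli do not depend on $\theta$,
and the phase of $B_\theta/A_\theta$ makes a full turn while $\theta$ makes
half a turn. Thus the interaction of \emph{every} pair of bodies is averaged
over a circle, and the potential part of the action decreases. Because
$\theta$ covers only half a circle, this can be arranged without increasing
the mean kinetic energy. No property of central configurations is used.

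\section{Preliminaries}\label{sec:prelim}

\subsection{Settings and notation}

Let $E=\R^d$ with $d\geq2$, and let $m_1,\dots,m_n>0$. The configuration space
$\X=\{x\in E^n:\sum_im_ix_i=0\}$ carries the scalar product
$x\cdot y=\sum_im_i\,x_i\cdot y_i$. Linear maps of $E$ act on $\X$
componentwise. We write $x_{ij}=x_i-x_j$; a \emph{collision} is a
configuration with $x_{ij}=0$ for some $i\neq j$. The complex unit is denoted
by $J$.

Let $\T=\R/2\pi\ze$ and $\Lambda=H^1(\T,\X)$. A uniformly rotating frame is
given by an antisymmetric map $\Omega$ of $E$, which is zero for the inertial
frame. The action functional is
\[
\action_\Omega(x)=\int_\T\Bigl(\frac12|\dot x-\Omega x|^2+
\sum_{i<j}\frac{m_im_j}{|x_{ij}|^\alpha}\Bigr)dt\in(0,+\infty].
\]
If $\alpha\geq2$, loops of finite action have no collisions: where
$r=|x_{ij}|\leq1$ we have $2|\frac{d}{dt}\log r|\leq\dot r^2+r^{-\alpha}$. So
we assume from now on that $0<\alpha<2$, and we set
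\[
\beta=\frac{2}{2+\alpha}\in\Bigl(\frac12,1\Bigr),\qquad\text{so that}\quad
\alpha\beta=2-2\beta .
\]

\subsection{Symmetry constraints}

We use the framework of \cite{FT,BFT,F06}. A \emph{symmetry group} is a finite
group $G$ with homomorphisms $\tau\colon G\to O(2)$, $\rho\colon G\to O(d)$
and $\sigma\colon G\to\Sigma_n$, through which it acts on $\T$, on $E$ and on
the indices, such that for all $g\in G$
\begin{equation}\label{eq:sym}
m_{gi}=m_i,\qquad \rho(g)\,\Omega=\det\tau(g)\;\Omega\,\rho(g).
\end{equation}
It acts on $\X$ by $(gx)_{gi}=\rho(g)x_i$ and on $\Lambda$ by
$(g\cdot x)(gt)=gx(t)$, and \eqref{eq:sym} expresses the invariance of
$\action_\Omega$. Fixed subspaces are denoted by superscripts. A \emph{local}
(resp.\ \emph{global}) \emph{minimizer} is a loop of finite action that
minimizes $\action_\Omega$ in an $H^1$-neighbourhood in $\Lambda^G$ (resp.\ in
all of $\Lambda^G$). The core is $K=\ker\tau$; equivariant loops take values
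in $\X^K$. The group is \emph{bound to collisions} if every loop in
$\Lambda^G$ has a collision.

\begin{example}
Let $n\geq3$ be odd, with equal masses, $E=\CC$ and $\Omega=0$. The
constraints
\[
x_j(t)=\gamma(t+2\pi j/n),\qquad\gamma(t+\pi)=-\overline{\gamma(t)},\qquad
\gamma(-t)=-\gamma(t)
\]
define a coercive group of order $4n$ with trivial core, which for $n=3$ is
the group of \cite{CM}. It contains the symmetry
$x_{-j}(\pi-t)=\overline{x_j(t)}$, so it lacks the rotating circle property.
The curve $\gamma(t)=\sin t+J\sin2t$ gives a collisionless equivariant loop.
By Theorem~\ref{MT1}, all local minimizers are collisionless.
\end{example}

\subsection{Coercivity and walls}

\begin{definition}\label{def:wall}
The group $G$ \emph{has a wall} if, for some $i\neq j$, the subspace
$\{x_{ij}:x\in\X^K\}$ of $E$ has dimension at most one.
\end{definition}

\begin{lemma}\label{lem:wall}
If $G$ has a wall and is not bound to collisions, then it is fully uncoercive
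and has no global minimizer.
\end{lemma}

\begin{proof}
Let $\Omega$ satisfy \eqref{eq:sym} and let $x\in\Lambda^G$ be collisionless.
The subspace in Definition~\ref{def:wall} is then a line $\ell$. Since
$\Omega$ commutes with $\rho(K)$, it preserves $\X^K$ and hence $\ell$; being
antisymmetric, it vanishes on $\ell$. The vector $x_{ij}(t)$ stays in an open
half-line of $\ell$, so the time average $\bar x\in\X^G$ has
$\bar x_{ij}\in\ell\smallsetminus0$. Projecting the components of $\bar x$ on
the $G$-invariant space $\ker\Omega$, we obtain $v\in\X^G$ with $\Omega v=0$
and $v_{ij}\neq0$.

Let $y\in\Lambda^G$ have finite action. Passing to $y+Rv$ changes neither the
kinetic term nor the interactions of the pairs with $v_{kl}=0$. The remaining
interactions tend to zero as $R\to\infty$. Hence
$\lim_{R\to\infty}\action_\Omega(y+Rv)<\action_\Omega(y)$, which gives both
claims.
\end{proof}

\begin{lemma}\label{lem:planar}
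Let $d=2$ and let $G$ be not bound to collisions. Then $G$ has a wall if and
only if $\rho(K)$ contains a reflection.
\end{lemma}

\begin{proof}
Let $g\in K$ act as a reflection and let $x\in\X^K$. If $gi\neq i$ for some
$i$, then $x_i-x_{gi}=(1-\rho(g))x_i$ is orthogonal to the mirror. Otherwise
all bodies lie on the mirror. In both cases there is a wall. If instead
$\rho(K)\subset SO(2)$, each map $x\mapsto x_{ij}$ is complex linear and
non-zero on $\X^K$, hence onto.
\end{proof}

\section{Flexible cores and invariant rotations}\label{sec:flex}

For a subgroup $\Gamma\subset G$, let $\mathfrak z(\Gamma)$ be the space of
antisymmetric maps of $E$ commuting with $\rho(\Gamma)$. Let
$E_0(\Gamma)$ be their common kernel. It is a $\Gamma$-invariant subspace, and
$E_0(\Gamma')\subset E_0(\Gamma)$ if $\Gamma'\subset\Gamma$.

\begin{definition}\label{def:flex}
The core $K$ is \emph{flexible} if it acts on $E_0(K)$ through a group of
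order at most two.
\end{definition}

\begin{lemma}\label{lem:flex}
The core is flexible in each of the following cases: $\rho(K)$ is cyclic;
$\rho(K)$ commutes with an orthogonal complex structure on $E$;
$\dim\ker\Omega\leq1$; $\rho(K)$ has odd order.
\end{lemma}

\begin{proof}
If $R$ generates $\rho(K)$, then $R-R^{-1}\in\mathfrak z(K)$, so $R^2=1$ on
$E_0(K)$. In the second case $E_0(K)=0$, and in the third
$E_0(K)\subset\ker\Omega$. Finally, an irreducible summand of $E_0(K)$ has no
non-zero antisymmetric equivariant endomorphism, so it is absolutely
irreducible. For a group of odd order such a real representation is trivial,
by Burnside's theorem on real characters.
\end{proof}

\begin{remark}\label{rem:R3}
Let $d=3$ and let $G$ have no walls. If $\rho(K)$ contains a plane reflection,
the proof of Lemma~\ref{lem:planar} shows that the components of the elements
of $\X^K$ span its mirror, and that $K$ acts on this plane by rotations. Then
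$\dim E_0(K)\leq1$ and the core is flexible. A finite subgroup of $O(3)$
without plane reflections is cyclic or consists of rotations. So flexibility
can fail only if $\Omega=0$ and $\rho(K)$ is a dihedral, tetrahedral,
octahedral or icosahedral rotation group. Some of these groups are covered by
the averaging over spheres of \cite{F07}; we do not settle the others.
\end{remark}

We now describe the symmetries seen by one cluster at one instant, which we
take as the origin of time. Fix a set $\kk$ of at least two indices, and put
\begin{gather*}
H=\{g\in G: g0=0,\ g\kk=\kk\},\qquad K_0=H\cap K,\\
\X_\kk=\{x\in\X:x_i=0\text{ for }i\notin\kk\},\qquad
Y=\X_\kk^{K_0},\qquad V=\X_\kk^{H}.
\end{gather*}
The orthogonal projection $\pi_\kk\colon\X\to\X_\kk$ gives the positions of
the bodies of $\kk$ relative to their center of mass. It commutes with $H$ and
with $\Omega$, and it preserves $x_{ij}$ for $i,j\in\kk$.

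The group $H$ acts on $\R$ by $gt=\det\tau(g)\,t$. A path $y$ in $\X_\kk$ is
\emph{$H$-equivariant} if $y(gt)=gy(t)$ for $g\in H$. If $H=K_0$, this just
means that $y$ lies in $Y$. Otherwise we fix $h\in H\smallsetminus K_0$. It
acts on $Y$ as an orthogonal involution with fixed space $V$, and equivariant
paths correspond to paths in $Y$, defined for $t\geq0$, with $y(0)\in V$.

\begin{lemma}\label{lem:rot}
Assume that $G$ is not bound to collisions, has no walls and has flexible
core. Then there are an $H$-invariant subspace $P\subset E$ and an orthogonal
complex structure $J$ on $P$ such that:
\begin{enumerate}
\item[(i)] $K_0$ acts on $P$ by complex linear maps, and $h$, if present, is
complex linear or antilinear;
\item[(ii)] there is $\delta\in V\smallsetminus0$ with all its components in
$P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(In the plane one can simply take $P=E$.) Let $v=\pi_\kk x(0)$, where
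$x\in\Lambda^G$ is collisionless. Then $v\in V$, and $v_{ij}\neq0$ for
distinct $i,j\in\kk$. Since $\pi_\kk\X^K\subset Y$ and there are no walls, for
such $i,j$ the space $\{y_{ij}:y\in Y\}$ has dimension at least two.

We claim that some $v_i$ lies outside $E_0=E_0(K_0)$. Suppose not, and let $N$
be the kernel of the action of $K_0$ on $E_0$. By flexibility it has index at
most two. For $g\in N$ and $i\in\kk$ we have $v_{gi}=\rho(g)v_i=v_i$, so
$gi=i$. Hence the components of every $y\in Y$ lie in $E^N=W_+\oplus W_-$,
where $W_+=E^{K_0}$ and $K_0\smallsetminus N$ acts as $-1$ on $W_-$. Every
antisymmetric map of $W_\pm$, extended by zero, is in $\mathfrak z(K_0)$. So
$W_\pm\cap E_0=0$ whenever $\dim W_\pm\geq2$. If $gi\neq i$ for some
$g\in K_0$ and $i\in\kk$, then $y_i-y_{gi}\in W_-$ for all $y\in Y$. This
forces $\dim W_-\geq2$ and $v_i=v_{gi}$, which is false. So $K_0$ fixes all
the indices in $\kk$, and all components of elements of $Y$ lie in $W_+$. This
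forces $\dim W_+\geq2$ and $v=0$, which is false too. The claim follows.

If $h$ is present, conjugation by $\rho(h)$ is an involution of
$\mathfrak z(K_0)$, because $h$ normalizes $K_0$ and $h^2\in K_0$. So we can
choose $Z\in\mathfrak z(K_0)$ with $Zv\neq0$ and, if $h$ is present,
$\rho(h)Z=\pm Z\rho(h)$. Take $P=(\ker Z)^\perp$ and $J=Z(-Z^2)^{-1/2}$ on
$P$, and let $\delta$ be the componentwise projection of $v$ on $P$.
\end{proof}

\section{A colliding local minimizer}\label{sec:example}

Consider three bodies in the plane with $m_1=m_2=\varepsilon$, $m_3=1$ and
$\Omega=0$. Let $G$ be the group of order two defined by the constraints
$x_2(t)=\overline{x_1(t)}$, $x_3(t)=\overline{x_3(t)}$. It admits constant
collisionless loops, so it is not bound to collisions.

\begin{propo}\label{prop:example}
If $1<\alpha<2$ and $\varepsilon$ is small, this group has a local minimizer
with collisions.
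\end{propo}

\begin{proof}
Equivariant loops are parametrized by $z=x_1-x_3=u+Jv$, and
$\action_0=2\varepsilon\mathcal F_\varepsilon$, where
\[
\mathcal F_\varepsilon(z)=\int_\T\Bigl(\frac{\dot u^2}{2(1+2\varepsilon)}
+\frac{\dot v^2}{2}+\frac1{|z|^\alpha}+\frac{\varepsilon}{2|2v|^\alpha}\Bigr)dt .
\]
Let $\mathcal F_0$ be the Kepler action, obtained by setting $\varepsilon=0$
and omitting the last term. Let $\mathcal C$ be the set of its circular orbits
$Re^{J(t+c)}$, with $R^{\alpha+2}=\alpha$. Let $\mathcal N$ be the set of
$H^1$ loops at uniform distance at most $r$ from $\mathcal C$.

For small $r$, the minimum of $\mathcal F_0$ on $\mathcal N$ is attained
exactly on $\mathcal C$. Indeed, let $z\in\mathcal N$. After a rotation, an
$L^2$-nearest element of $\mathcal C$ is $Re^{Jt}$, and then
$z=e^{Jt}(R+f+Jg)$ with $\int g=0$ and $|f+Jg|\leq3r$. Write $f=\bar f+f_0$,
with $\bar f$ the mean of $f$. By Wirtinger's inequality the second variation
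satisfies
\begin{align*}
\int_\T\dot f^2+(\dot g+2f)^2+(\alpha-2)f^2
&\geq\int_\T(\alpha-1)f_0^2+(\alpha+2)\bar f^2+(\dot g+2f_0)^2\\
&\geq c\int_\T f^2+g^2
\end{align*}
with $c>0$, while the Taylor remainder is at most $Cr\int(f^2+g^2)$. Fix such
an $r<R$.

Reparametrize $Re^{Jt}$ near $t_0=0,\pi$ so that $|v|$ vanishes like
$|t-t_0|^\beta$. Since $\beta>1/2$ and $\alpha\beta<1$, this gives loops
arbitrarily $H^1$-close to $\mathcal C$ with $\int|v|^{-\alpha}<\infty$. By
the direct method $\mathcal F_\varepsilon$ has a minimizer $z_\varepsilon$ on
the weakly closed set $\mathcal N$, and comparison with these loops gives
$\limsup_{\varepsilon\to0}\mathcal F_\varepsilon(z_\varepsilon)\leq
\min_{\mathcal N}\mathcal F_0$. As
$\mathcal F_0\leq(1+2\varepsilon)\mathcal F_\varepsilon$, the loops
$z_\varepsilon$ are bounded in $H^1$ and all their weak limits lie in
$\mathcal C$. So their uniform distance from $\mathcal C$ tends to zero. For
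small $\varepsilon$, $z_\varepsilon$ is interior to $\mathcal N$ and is a
local minimizer. It winds around the origin, so $v$ vanishes at some time, and
there $x_1=x_2$.
\end{proof}

We do not know whether such an example exists for $\alpha\leq1$.

\section{Parabolic collisions with reflection symmetry}\label{sec:parab}

We keep the notation of Section~\ref{sec:flex}. For paths in $\X_\kk$ set
\[
U(y)=\sum_{i<j,\ i,j\in\kk}\frac{m_im_j}{|y_{ij}|^\alpha},\qquad
L(y)=\frac12|\dot y|^2+U(y).
\]

\begin{definition}
A \emph{parabolic collision path} is a path $q(t)=|t|^\beta\xi^\pm$ for
$\pm t\geq0$, where $\xi^\pm\in Y$ and $U(\xi^\pm)<\infty$.
\end{definition}

\begin{theorem}\label{thm:parab}
Assume that $P$, $J$ and $\delta$ as in Lemma~\ref{lem:rot} exist. For every
$H$-equivariant parabolic collision path $q$ there is an $H$-equivariant
$\varphi\in H^1(\R,Y)$ with compact support such that
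\[
\Delta\action(\varphi):=\int_\R\bigl[L(q+\varphi)-L(q)\bigr]dt<0 .
\]
\end{theorem}

The proof needs an estimate for the potential and one for the kinetic energy.
We use the variable $s=|t|^\beta$, for which
$|dt|=\beta^{-1}s^{\alpha/2}ds$, and the functions
\begin{equation}\label{eq:ab}
a(s)=\frac{\sqrt{s^2+4}+s}{2},\qquad b(s)=\frac{\sqrt{s^2+4}-s}{2}.
\end{equation}
They satisfy $a-b=s$, $ab=1$ and $a(0)=b(0)=1$. Brackets $\mean{\cdot}$ denote
the mean over $\psi\in[0,2\pi]$ or over $\theta\in[-\pi/2,\pi/2]$, according
to the variable that appears.

\subsection*{The potential}

For $x\geq0$ let $F(x)=\mean{|1+xe^{J\psi}|^{-\alpha}}\in(0,+\infty]$. The
identity in the next lemma reflects the classical fact that $|z|^{-\alpha}$ is
the Riesz kernel of order $2-\alpha$ in the plane \cite{landkof}; we include a
direct proof.

\begin{lemma}\label{lem:F}
There is $x_0>1$ such that $F>1$ on $(0,x_0)$ and $F<1$ on $(x_0,\infty)$.
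Moreover
\[
\int_0^\infty(F(x)-1)\,x^{\alpha-3}dx=0,
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Put $\gamma=\alpha/2$ and $c_j=\binom{-\gamma}{j}^2$. By Parseval's identity
$F(x)=\sum_{j\geq0}c_jx^{2j}$ for $x\leq1$, and clearly
$F(x)=x^{-\alpha}F(1/x)$. So $F>1$ on $(0,1]$, and on $(1,\infty)$ it
decreases strictly from $F(1)$ to $0$. This gives $x_0$. Integrating term by
term,
\begin{gather*}
\int_0^1(F-1)x^{\alpha-3}dx=\sum_{j\geq1}\frac{c_j}{2j+\alpha-2},\\
\int_1^\infty(F-1)x^{\alpha-3}dx=\int_0^1xF\,dx-\frac1{2-\alpha}
=\sum_{j\geq0}\frac{c_j}{2j+2}+\frac{c_0}{\alpha-2}.
\end{gather*}
From $c_{j+1}=c_j(j+\gamma)^2/(j+1)^2$ one gets
\[
c_j\Bigl(\frac1{j+1}+\frac1{j+\gamma-1}\Bigr)=D_{j+1}-D_j,\qquad
D_j=\frac{j\,c_j}{(\gamma-1)(j+\gamma-1)} .
\]
Since $D_0=0$ and $D_j\to0$, both series converge and the two integrals add up
to zero.
\end{proof}

\begin{lemma}\label{lem:weight}
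Let $\kappa>0$, and let $e(s)$ be either $1$ or $a(s)$. Then
\[
\int_0^\infty\Bigl[F\Bigl(\frac{\kappa}{s\,e(s)}\Bigr)-1\Bigr]s^{-\alpha/2}ds<0 .
\]
\end{lemma}

\begin{proof}
The substitution $x=\kappa/(se(s))$ is a decreasing bijection of $(0,\infty)$.
It turns the integral into $\int_0^\infty(F-1)x^{\alpha-3}w\,dx$, where
\[
w=\frac{\kappa^{2-\alpha}\,s^{\alpha/2-1}\,e^{\alpha-2}}{1+se'/e}.
\]
Here $se'/e$ is $0$ or $s/\sqrt{s^2+4}$. So $w$ is strictly decreasing in $s$,
that is, strictly increasing in $x$. Therefore $(F-1)w<(F-1)\,w(x_0)$ almost
everywhere, and Lemma~\ref{lem:F} applies.
\end{proof}

For $\xi\in E$ write $\xi=\xi'+\xi''$ with $\xi'\in P$ and $\xi''\perp P$; we
use the same notation, componentwise, for configurations. The first case of
the next lemma is the circle average of \cite{marchal,FT}. The second is the
one needed for reflections.

\begin{lemma}\label{lem:pot}
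Let $(a_*,b_*)$ be either $(s,1)$ or $(a(s),b(s))$. For
$\xi\in E\smallsetminus0$ and $\eta\in P$,
\[
S(\xi,\eta):=\int_0^\infty\Bigl[\mean{|s\xi''+a_*\xi'+b_*e^{J\psi}\eta|^{-\alpha}}
-|s\xi|^{-\alpha}\Bigr]s^{\alpha/2}ds\leq0,
\]
and the inequality is strict if $\eta\neq0$.
\end{lemma}

\begin{proof}
If $\xi'=0$, then $\eta\perp\xi$ and the inequality holds pointwise. Let
$\xi'\neq0$. The square of the norm inside the mean is
\[
s^2|\xi''|^2+a_*^2|\xi'|^2+b_*^2|\eta|^2+2a_*b_*D\cos(\psi+\psi_0),
\qquad 0\leq D\leq|\xi'||\eta| .
\]
The mean is an even convex function of $D$, so it is largest for
$D=|\xi'||\eta|$. Put $p=|\xi'|^2/|\xi|^2$ and $\kappa=|\eta|/|\xi'|$. For
this value of $D$, and after a shift of $\psi$, the expression above equals
$|\xi|^2\bigl[(1-p)s^2+p\,|a_*+\kappa b_*e^{J\psi}|^2\bigr]$. By convexity of
$x\mapsto x^{-\alpha/2}$ we obtain $S\leq p\,|\xi|^{-\alpha}\Psi(\kappa)$,
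where
\[
\Psi(\kappa)=\int_0^\infty\Bigl[\mean{|a_*+\kappa b_*e^{J\psi}|^{-\alpha}}
-s^{-\alpha}\Bigr]s^{\alpha/2}ds .
\]
In the first case the mean is $s^{-\alpha}F(\kappa/s)$. So $\Psi(0)=0$, and
$\Psi(\kappa)<0$ for $\kappa>0$ by Lemma~\ref{lem:weight}.

Consider the second case. If $\kappa\leq1$, then
$|a+\kappa be^{J\psi}|>a-b=s$ for almost all $\psi$, so $\Psi(\kappa)<0$. If
$\kappa>1$, we use $a-\kappa b=s-(\kappa-1)b$ and $sb=1-b^2<1$ to get
\begin{align*}
|a+\kappa be^{J\psi}|^2&=(a-\kappa b)^2+2\kappa(1+\cos\psi)\\
&\geq\bigl(s-(\kappa-1)b\bigr)^2+2(\kappa-1)sb\,(1+\cos\psi)
=|s+(\kappa-1)be^{J\psi}|^2 .
\end{align*}
The mean is thus at most $s^{-\alpha}F\bigl((\kappa-1)/(sa)\bigr)$, and
$\Psi(\kappa)<0$ by Lemma~\ref{lem:weight}.
\end{proof}

\subsection*{The kinetic energy}

For $|\theta|\leq\pi/2$ and $s\geq0$, put $\zeta=e^{J\theta}$ and
\begin{equation}\label{eq:AB}
A=\frac{a}{\zeta}\,\frac{\zeta+b}{1+b\zeta},\qquad
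B=b\zeta\,\frac{\zeta+b}{1+b\zeta}.
\end{equation}
Here $|\zeta+b|=|1+b\zeta|\geq1$, because $\re\zeta\geq0$. Hence
\begin{equation}\label{eq:ABprop}
|A|=a,\qquad \frac BA=\frac ba\,\zeta^2,\qquad A|_{s=0}=\bar\zeta,\qquad
B|_{s=0}=\zeta .
\end{equation}
Moreover
\begin{equation}\label{eq:diff}
A-B=\frac{(\zeta+b)(1-b\zeta)}{b\zeta}=s+\bar\zeta-\zeta .
\end{equation}

\begin{lemma}\label{lem:kin}
The derivative $B_s=\partial B/\partial s$ satisfies $|B_s|\leq2b^2$. For
every $s\geq0$ its mean $\mean{B_s}$ is real, and
\[
\mean{\re B_s+|B_s|^2}\leq0 .
\]
\end{lemma}

\begin{proof}
Changing the sign of $\theta$ conjugates $B$, so $\mean{B_s}$ is real. Put
$\mu=2b/(1+b^2)\in(0,1]$. Since $db/ds=-b^2/(1+b^2)$, we find
\[
B_s=-\frac{b^2\zeta(\zeta+\mu)}{(1+b\zeta)^2},
\]
which gives the bound. From
$\zeta(\zeta+\mu)(1+b\bar\zeta)^2=(1+\mu\bar\zeta)(\zeta+b)^2$ we get
$\re B_s+|B_s|^2=-b^2M/|1+b\zeta|^4$, where
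\begin{align*}
M&=\re\bigl[(1+\mu\bar\zeta)(\zeta+b)^2\bigr]-b^2|\zeta+\mu|^2\\
&=\cos2\theta+(4b-2b^2\mu)\cos\theta+2b\mu-b^2\mu^2
=(\cos\theta+\mu)^2-\sin^2\theta .
\end{align*}
In the last step we used $4b-2b^2\mu=2\mu$ and $2b\mu-b^2\mu^2=\mu^2$. As
$|1+b\zeta|^2=(1+b^2)(1+\mu\cos\theta)$, this gives
\[
\re B_s+|B_s|^2=-\frac{\mu^2}{4}\,
\frac{(\cos\theta+\mu)^2-\sin^2\theta}{(1+\mu\cos\theta)^2},
\]
an even function of $\theta$. The derivative of $\sin\theta/(1+\mu\cos\theta)$
is $(\cos\theta+\mu)/(1+\mu\cos\theta)^2$. Integrating by parts,
\[
\int_0^{\pi/2}\frac{(\cos\theta+\mu)^2\,d\theta}{(1+\mu\cos\theta)^2}
=\mu+\int_0^{\pi/2}\frac{\sin^2\theta\,d\theta}{1+\mu\cos\theta}
\geq\int_0^{\pi/2}\frac{\sin^2\theta\,d\theta}{(1+\mu\cos\theta)^2},
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parab}]
Call $\varphi\in H^1_{\rm loc}(\R,Y)$ \emph{admissible} if it is
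$H$-equivariant and bounded, and $\dot\varphi=O(1/|t|)$ at infinity. Then
$L(q+\varphi)-L(q)=O(|t|^{\beta-2})$ at infinity, because
$\beta(\alpha+1)=2-\beta$. So $\Delta\action(\varphi)\in(-\infty,+\infty]$ is
well defined. Let $\chi$ be an even smooth cut-off function, equal to $1$ on
$[-1,1]$ and supported in $(-2,2)$. The functions $\chi(t/T)\varphi(t)$ obey
the same bounds uniformly in $T\geq1$, so their $\Delta\action$ tends to
$\Delta\action(\varphi)$ as $T\to\infty$. It is therefore enough to find an
admissible $\varphi$ with $\Delta\action(\varphi)<0$.

For the families used below, the bounds are uniform in the angle. Since also
$L\geq0$, the integrands have a common integrable lower bound, and means can
be exchanged with time integrals. Note that
$Y_P=\{y\in Y:y_i\in P\text{ for all }i\}$ is a complex vector space, and that
$\xi'\in Y_P$ for every $\xi\in Y$.

\emph{Case 1: $H=K_0$, or $h$ is complex linear on $P$.} The constants
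$\varphi_\psi=e^{J\psi}\delta$ lie in $V$ and are admissible. By the first
case of Lemma~\ref{lem:pot},
\[
\mean{\Delta\action(\varphi_\psi)}=\frac1\beta\sum_\pm\ \sum_{i<j,\ i,j\in\kk}
m_im_j\,S(\xi^\pm_{ij},\delta_{ij})<0 .
\]
The inequality is strict because a non-zero element of $\X_\kk$ has center of
mass zero, so that $\delta_{ij}\neq0$ for some $i,j\in\kk$.

In the remaining cases $h$ is antilinear on $P$. The two half-lines contribute
equally to $\Delta\action$, so we work on $t\geq0$ and write $\xi=\xi^+$.

\emph{Case 2: $\xi'=0$.} Then $\delta_{ij}\perp\xi_{ij}$ for all $i,j\in\kk$.
The constant $\varphi=\delta$ decreases no mutual distance and increases at
least one. So $\Delta\action(\delta)<0$.

\emph{Case 3: $\xi'\neq0$.} Put $\eta=h\xi'\in Y_P$. Then $h\eta=\xi'$ and
$|\eta|=|\xi'|$. Define
\[
y_\theta=s\xi''+A\xi'+B\eta,\qquad
\varphi_\theta=y_\theta-q=(\bar\zeta-\zeta)\xi'+B(\xi'+\eta),
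\]
where we used \eqref{eq:diff}. By \eqref{eq:ABprop},
$y_\theta(0)=\bar\zeta\xi'+\zeta\eta$. This configuration is fixed by the
antilinear map $h$, so it lies in $V$. We have $|B|\leq1$,
$|B_s|\leq2\min(1,s^{-2})$ and $\dot s\in L^2(0,1)$. Hence $\varphi_\theta$
extends to an admissible function on $\R$.

Consider first the kinetic energy. We have
$\partial_sy_\theta=\xi+B_s(\xi'+\eta)$, and $|\eta|=|\xi'|$ implies
$2\,\xi\cdot(\xi'+\eta)=|\xi'+\eta|^2$. By Lemma~\ref{lem:kin},
\[
\mean{|\partial_sy_\theta|^2}=|\xi|^2+|\xi'+\eta|^2\,
\mean{\re B_s+|B_s|^2}\leq|\xi|^2 .
\]
Thus $\mean{|\dot y_\theta|^2}\leq|\dot q|^2$ at every time.

As for the potential, \eqref{eq:ABprop} gives
\[
|(y_\theta)_{ij}|=|s\xi''_{ij}+a\xi'_{ij}+be^{2J\theta}\eta_{ij}|,
\]
and $2\theta$ runs uniformly over a full circle. By the second case of
Lemma~\ref{lem:pot}, and since $\eta\neq0$,
\[
\mean{\Delta\action(\varphi_\theta)}\leq\frac2\beta\sum_{i<j,\ i,j\in\kk}
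m_im_j\,S(\xi_{ij},\eta_{ij})<0 .
\]
Hence $\Delta\action(\varphi_\theta)<0$ for some $\theta$.
\end{proof}

\section{Proof of Theorems~\ref{MT1} and~\ref{MT2}}\label{sec:proof}

It remains to pass from a colliding minimizer to a parabolic collision path.
The method is known: it combines the choice of a smallest cluster, the
Sundman--Sperling estimates \cite{sperling} and a blow-up, as in
\cite{chenciner,FT,BFT2}. We give the details in the form needed here.

Let $x$ be a local minimizer with collisions. A \emph{cluster} at time $t$ is
a class of indices whose bodies occupy the same position. Among all times and
all clusters with at least two elements, choose a cluster $\kk$ of least
cardinality, and take its time as $t=0$. Let $H$, $Y$, $U$ and $L$ be as
above. Choose $\varepsilon>0$ so small that any two of the intervals
$g[-\varepsilon,\varepsilon]$, $g\in G$, with different centers are disjoint,
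and that bodies in different clusters at time $0$ do not meet for
$|t|\leq\varepsilon$. Put
\[
z(t)=e^{-t\Omega}\pi_\kk x(t),\qquad|t|\leq\varepsilon .
\]
By \eqref{eq:sym} this path is $H$-equivariant, and $z(0)=0$. By the
minimality of $\kk$, $U(z(t))<\infty$ whenever $z(t)\neq0$.

\begin{lemma}\label{lem:almost}
There is a constant $C$ such that every $H$-equivariant
$\varphi\in H^1_0((-\varepsilon,\varepsilon),Y)$ of small norm satisfies
\begin{equation}\label{eq:almost}
\int\bigl[L(z+\varphi)-L(z)\bigr]dt\geq-C\int|\varphi|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $w=e^{t\Omega}\varphi$, extended by zero, lies in $\Lambda^H$. So
$\tilde w=\sum_{gH\in G/H}g\cdot w$ lies in $\Lambda^G$. Two different
summands either have disjoint supports or move disjoint clusters, and the
kinetic energy splits along the orthogonal projections on these clusters.
Therefore
\[
0\leq\action_\Omega(x+\tilde w)-\action_\Omega(x)
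=[G:H]\int\bigl[L(z+\varphi)-L(z)\bigr]dt+\mathcal R,
\]
where $\mathcal R$ is the change in the interactions between different
clusters. These clusters stay apart, so $|\mathcal R|\leq C\int|\varphi|$.
\end{proof}

\begin{lemma}\label{lem:blow}
Put $z^\lambda(t)=\lambda^{-\beta}z(\lambda t)$. There are a sequence
$\lambda\to0$ and an $H$-equivariant parabolic collision path $q$ such that,
for every $T>0$,
\[
z^\lambda\to q\ \text{ in }H^1(-T,T),\qquad
\int_{-T}^TL(z^\lambda)\,dt\to\int_{-T}^TL(q)\,dt .
\]
\end{lemma}

\begin{proof}
We argue for $t>0$; the other side is the same. Inequality \eqref{eq:almost}
holds for all small $\varphi\in H^1_0((0,\varepsilon),Y)$, since these extend
to equivariant functions. Taking first variations where $z\neq0$, we find
there
\[
\ddot z=\nabla U(z)+f,\qquad|f|\leq C,
\]
the gradient being taken in $Y$. Next take
$\varphi(t)=z(t+\nu\chi(t))-z(t)$ with $\chi\in C_c^\infty(0,\varepsilon)$,
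and let $\nu\to0^\pm$. For the energy $\mathcal E=\frac12|\dot z|^2-U(z)$ we
get $|\int\mathcal E\dot\chi|\leq C\int|\chi||\dot z|$. So $\mathcal E$ has an
integrable derivative and is bounded on $(0,\varepsilon)$.

Let $r=|z|$ and $I=r^2$. Where $z\neq0$,
\[
\tfrac12\ddot I=2\mathcal E+(2-\alpha)U(z)+f\cdot z .
\]
Hence $\ddot I\geq cI^{-\alpha/2}$ at all such points of some interval
$(0,\varepsilon')$, with $c>0$. So $I$ has no positive local maximum there.
Since the action is finite, $z$ vanishes on no interval. It follows that
$I>0$ and $\dot I>0$ on $(0,\varepsilon')$. Multiplying the inequality by
$\dot I$ and integrating gives $\dot I^2\geq c'I^{1-\alpha/2}$. In other
words, $v=r^{\alpha/2}\dot r$ is bounded below by a positive constant. In
particular $r\geq c''t^\beta$, and $r^{\alpha/2-1}$ is integrable at $0$.

With $u=z/r$, the equation of motion gives
\[
\dot v=\Bigl(1-\frac\alpha2\Bigr)r^{1+\alpha/2}|\dot u|^2
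+r^{\alpha/2-1}(\alpha\mathcal E+f\cdot z).
\]
The last term is integrable at $0$, the other one is non-negative, and $v>0$.
So both are integrable at $0$, and $v$ has a finite positive limit there. We
conclude that, for some $r_0>0$ and as $t\to0$,
\[
r\sim r_0t^\beta,\qquad\dot r\sim\beta r_0t^{\beta-1},\qquad
\int_0^tt'\,|\dot u(t')|^2dt'\to0 .
\]

Choose the sequence so that $r_0u(\lambda)$ converges to some $\xi^+\in Y$,
and put $q=t^\beta\xi^+$. The functions $u^\lambda(t)=u(\lambda t)$ satisfy
$\int_0^Tt|\dot u^\lambda|^2dt\to0$. Hence $r_0u^\lambda\to\xi^+$ locally
uniformly on $(0,\infty)$. Since $2\beta>1$, also
$\int_0^T|z^\lambda|^2|\dot u^\lambda|^2dt\to0$. The radial part of
$\dot z^\lambda$ converges to $\dot q$ in $L^2(0,T)$ by dominated convergence.
So $z^\lambda\to q$ in $H^1(0,T)$. Finally,
\[
U(z^\lambda)=\tfrac12|\dot z^\lambda|^2-\lambda^{\alpha\beta}\mathcal E(\lambda t)
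\longrightarrow\tfrac12|\dot q|^2\quad\text{in }L^1(0,T).
\]
By Fatou's lemma $U(\xi^+)<\infty$. Then $U(z^\lambda)\to U(q)$ pointwise, and
hence in $L^1$. The limit path on $\R$ is equivariant because each
$z^\lambda$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
By Lemma~\ref{lem:wall}, $G$ has no walls if it has a global minimizer or if
it is not fully uncoercive. So assume that $G$ has no walls, and suppose that
a local minimizer has a collision. Let $z$ and $q$ be as above. By
Lemma~\ref{lem:rot} and Theorem~\ref{thm:parab}, there is an $H$-equivariant
$\varphi$, supported in some $[-T,T]$, with $\Delta\action(\varphi)<0$.

Let $\chi$ be an even smooth cut-off function, equal to $1$ on $[-T,T]$ and
supported in $(-2T,2T)$. Put $\varphi^\lambda=\varphi+\chi\,(q-z^\lambda)$.
The path $z^\lambda+\varphi^\lambda$ equals $q+\varphi$ on $[-T,T]$. On
$T\leq|t|\leq2T$ it converges in $H^1$ to $q$, which has no collisions there.
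By Lemma~\ref{lem:blow},
\[
\Delta_\lambda:=\int_{-2T}^{2T}\bigl[L(z^\lambda+\varphi^\lambda)-L(z^\lambda)\bigr]dt
\longrightarrow\Delta\action(\varphi)<0 .
\]
On the other hand, the equivariant variation
$\lambda^\beta\varphi^\lambda(t/\lambda)$ has $H^1$ norm
$O(\lambda^{\beta-1/2})$, so \eqref{eq:almost} applies to it for small
$\lambda$. It gives
$\lambda^{2\beta-1}\Delta_\lambda\geq-C'\lambda^{1+\beta}$, that is,
$\Delta_\lambda\geq-C'\lambda^{2-\beta}\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
If $\rho(K)$ contains a reflection, then $G$ is fully uncoercive and has no
global minimizer, by Lemmas~\ref{lem:planar} and~\ref{lem:wall}. In this case
there is nothing to prove. Otherwise $G$ has no walls, and
$\rho(K)\subset SO(2)$ is cyclic. The core is then flexible by
Lemma~\ref{lem:flex}, and Theorem~\ref{MT2} applies.
\end{proof}

\begin{thebibliography}{99}

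\bibitem{BFT} V.~Barutello, D.~L. Ferrario and S.~Terracini, Symmetry groups of
the planar three-body problem and action-minimizing trajectories,
\emph{Arch. Ration. Mech. Anal.} 190 (2008), 189--226; arXiv:math/0404514.

\bibitem{BFT2} V.~Barutello, D.~L. Ferrario and S.~Terracini, On the
singularities of generalized solutions to $n$-body-type problems,
\emph{Int. Math. Res. Not.} (2008); arXiv:math/0701174.

\bibitem{chen} K.-C. Chen, Removing collision singularities from action
minimizers for the $N$-body problem with free boundaries,
\emph{Arch. Ration. Mech. Anal.} 181 (2006), 311--331.

\bibitem{CY} K.-C. Chen and G.~Yu, Marchal-type lemmas for the restricted
$(N+1)$-body problem with their applications, arXiv:2610.22849.

\bibitem{chenciner} A.~Chenciner, Action minimizing solutions of the Newtonian
$n$-body problem: from homology to symmetry, \emph{Proceedings of the ICM
(Beijing, 2002)}, Vol.~III, 279--294.

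\bibitem{CM} A.~Chenciner and R.~Montgomery, A remarkable periodic solution of
the three-body problem in the case of equal masses, \emph{Ann. of Math.} 152
(2000), 881--901.

\bibitem{F06} D.~L. Ferrario, Symmetry groups and non-planar collisionless
action-minimizing solutions of the three-body problem in three-dimensional
space, \emph{Arch. Ration. Mech. Anal.} 179 (2006), 389--412.

\bibitem{F07} D.~L. Ferrario, Transitive decomposition of symmetry groups for
the $n$-body problem, \emph{Adv. Math.} 213 (2007), 763--784.

\bibitem{FT} D.~L. Ferrario and S.~Terracini, On the existence of collisionless
equivariant minimizers for the classical $n$-body problem,
\emph{Invent. Math.} 155 (2004), 305--362.

\bibitem{HPW} X.~Hu, A.~Portaluri and L.~Wu, Partial collisions and Morse index
in the gravitational $N$-body problem, arXiv:2612.03843.

\bibitem{landkof} N.~S. Landkof, \emph{Foundations of Modern Potential Theory},
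Springer, 1972.

\bibitem{marchal} C.~Marchal, How the method of minimization of action avoids
singularities, \emph{Celestial Mech. Dynam. Astronom.} 83 (2002), 325--353.

\bibitem{sperling} H.~J. Sperling, On the real singularities of the $N$-body
problem, \emph{J. Reine Angew. Math.} 245 (1970), 15--40.

\bibitem{yu} G.~Yu, Simple choreographies of the planar Newtonian $N$-body
problem, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 901--935.

\end{thebibliography}

\appendix
\section*{Glossary}
\begin{description}
\item[Bound to collisions, core, minimizer:] Section~\ref{sec:prelim}.
\item[Cluster:] Section~\ref{sec:proof}.
\item[Flexible core:] Definition~\ref{def:flex}.
\item[Fully uncoercive:] Section~\ref{sec:intro}.
\item[Parabolic collision path:] Section~\ref{sec:parab}.
\item[Wall:] Definition~\ref{def:wall}.
\end{description}

\end{document}
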